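\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pb}{{\mathbf p}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\Part}{\mathbf{Part}}

\begin{document}

\title{Congruent families by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwachh\"ofer, Ay, Jost and L\^e extended the theorems of Chentsov and Campbell to all degrees: a family of $n$-tensor fields that is invariant under congruent Markov morphisms is algebraically generated by the canonical tensors. We give a short proof of their theorem, for arbitrary sample spaces and every regularity. At a uniform measure on at least $n$ points, the products of canonical tensors are a basis of the permutation invariant $n$-linear forms. Merging points preserves this basis, so the coefficients cannot depend on the number of points. The rest follows by continuity.
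\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Information geometry studies a family $\pb:M\to\Mm(\Om)$ of finite measures through tensor fields on its parameter manifold $M$. Such a tensor field has statistical meaning only if it is unaffected by transformations of the sample space $\Om$ that lose no information. The basic examples are the \emph{canonical tensors}
\begin{equation}\label{eq:model}
\tau^m_{(M,\Om,\pb)}(v_1,\dots,v_m)=\int_\Om \partial_{v_1}\log\pb\cdots\partial_{v_m}\log\pb\;d\pb ,
\end{equation}
which give the Fisher metric for $m=2$ and the Amari--Chentsov tensor for $m=3$. Chentsov \cite{Chentsov} characterized these two tensors, on finite sample spaces, by their invariance under congruent Markov morphisms. Campbell \cite{Campbell} treated metrics on measures of arbitrary total mass, and Ay, Jost, L\^e and Schwachh\"ofer \cite{AJLS} treated infinite sample spaces.

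The classification in all degrees is the main result of \cite{SAJL}. It is formulated on the spaces $\Mm^r(\Om)$ and $\Pp^r(\Om)$ of $r$-th powers of finite measures and of probability measures, where $0<r\le1$.

\begin{theorem}[Schwachh\"ofer, Ay, Jost, L\^e]\label{thm:main}
Let a covariant $n$-tensor field be given on $\Mm^r(\Om)$, or on $\Pp^r(\Om)$, for every measurable space $\Om$. Congruent Markov morphisms preserve this family exactly when it is algebraically generated by the canonical tensors of degree at most $1/r$.

Consequently, the tensor field that such an invariant family induces on a $(1/r)$-integrable parametrized measure model is algebraically generated by the tensors \eqref{eq:model} with $m\le 1/r$.
\end{theorem}

We prove this in its precise form \cite[Theorem 5.1]{SAJL}, restated below as Theorem \ref{thm:classif}. That form also asserts that the coefficients are unique and continuous, and that invariance under kernels with a finite source suffices.

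The only proof of the full statement known to us is the original one. Its core is the finite case \cite[Lemmas 4.1--4.6]{SAJL}. There one finds how the component belonging to a minimal partition scales with the size of the sample space, subtracts a matching canonical tensor, and repeats this inductively over the lattice of partitions. Uniqueness on probability measures takes a further computation with special tangent vectors.

Here the scaling computation and the induction are replaced by one observation. At the uniform measure on $N\ge n$ points, permutation invariance alone already forces the desired formula, by a dimension count. Comparing coefficients along a map from $N$ points onto $n$ points then shows that the formula is the same for all multiples $N$ of $n$. The same basis gives uniqueness, and finite measures and probability measures are handled together. We also supply short arguments for two points that \cite{SAJL} passes over quickly. Singular terms cannot cancel at the boundary of the simplex (Proposition \ref{prop:blocks}), and approximation by step functions needs only continuity along vector fields (Lemma \ref{lem:step}).

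Several ingredients come from earlier work. The passage from uniform to rational measures is Chentsov's, and the use of step functions follows \cite{AJLS,SAJL}. The basis in Lemma \ref{lem:basis} is classical in the theory of partition algebras \cite{Jones,HR}, and the triangularity behind it also appears in \cite[Lemma 4.1]{SAJL}. Extending a tensor from probability measures by projecting its arguments is a device of \cite{BBM,SAJL}. Close relatives of the theorem are the description of symmetric polynomials on $L^q[0,1]$ by power integrals \cite{NS,GGJ}, and the study of symmetric polynomials that are consistent under duplication of variables \cite{LC}. The characterizations of the Fisher metric by Bauer, Bruveris and Michor \cite{BBM} and by Dowty \cite{Dowty} rest on different invariance assumptions. None of these results is used in our proof.

Section \ref{sec:prelim} fixes the definitions, and Section \ref{sec:cong} rewrites congruence in terms of functions. The dimension count is carried out in Section \ref{sec:finite}, and Section \ref{sec:arb} completes the proof.

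\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge1$ and $r\in(0,1]$ are fixed, and $q:=1/r$. Sample spaces are nonempty, and all subsets of a finite sample space are measurable. A \emph{step function} is a measurable function with finitely many values.

\subsection{Powers of measures}

Let $\Mm(\Om)$ and $\Pp(\Om)$ be the sets of finite measures and of probability measures on $\Om$, and write $\|\mu\|=\mu(\Om)$. The Banach space $\Ss^r(\Om)$ of \cite{AJLS2} consists of the expressions $f\mu^r$ with $\mu\in\Mm(\Om)$ and $f\in L^q(\mu)$, subject to $f\,(h\lambda)^r=fh^r\lambda^r$. Its norm is $\|f\mu^r\|=\|f\|_{L^q(\mu)}$. Multiplication by a bounded measurable function $g$ is an operator on $\Ss^r(\Om)$ of norm at most $\sup|g|$.

The map $\mu\mapsto\mu^r$ is a homeomorphism from $\Mm(\Om)$, with the total variation topology, onto its image $\Mm^r(\Om)$. The image of $\Pp(\Om)$ is $\Pp^r(\Om)$.

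\subsection{Tensor fields}

The tangent space of $\Mm^r(\Om)$ at $\mu^r$ is $\{f\mu^r: f\in L^q(\mu)\}$. For $\Pp^r(\Om)$ one requires in addition that $\int f\,d\mu=0$.

\begin{definition}[\cite{SAJL}]\label{def:tensor}
A \emph{vector field} is a continuous map into $\Ss^r(\Om)$ whose value at each point is tangent at that point. An \emph{$n$-tensor field} assigns an $n$-linear form to each tangent space, in such a way that inserting any $n$ vector fields gives a continuous function.
\end{definition}

The tangent space at the zero measure is trivial, so there is nothing to classify there, and we remove this point from $\Mm^r(\Om)$. No generality is lost. Indeed, a vector field on the punctured set extends to the whole set once it is multiplied by a continuous function of $\|\mu\|$ that vanishes near $0$. Hence tensor fields on the whole set restrict to tensor fields on the punctured one.

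To treat both cases at once, we let $\Nn(\Om)$ stand either for $\Mm(\Om)\setminus\{0\}$ or for $\Pp(\Om)$. A \emph{continuous field} is a choice of $f_\mu\in L^q(\mu)$ for each $\mu\in\Nn(\Om)$ such that $\mu\mapsto f_\mu\mu^r$ is continuous. For example, a fixed bounded measurable function is a continuous field.

\subsection{Partitions and canonical tensors}

Let $\Part(n)$ be the set of partitions of $\{1,\dots,n\}$. We write $\bP\le\bQ$ if every block of $\bP$ lies in a block of $\bQ$. For an $n$-tuple $f=(f_1,\dots,f_n)$ of bounded measurable functions, put
\begin{equation}\label{eq:tauP}
\tau^\bP_\mu(f):=\prod_{B\in\bP}\int_\Om\prod_{j\in B}f_j\;d\mu .
\end{equation}
Call $\bP$ \emph{admissible} if each of its blocks has at most $q$ elements. In that case \eqref{eq:tauP} is defined for all $f_j\in L^q(\mu)$, and it is continuous along continuous fields. To see this, write the terms of a convergent sequence over a common dominating measure $\lambda$, say $f_j\mu^r=v_j\lambda^r$ and $\mu^r=w\lambda^r$. The factor belonging to $B$ becomes $\int w^{q-|B|}\prod_{j\in B}v_j\,d\lambda$. By H\"older's inequality and the continuity of power maps between Lebesgue spaces, this is continuous in $w,v_j\in L^q(\lambda)$.

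Each admissible $\bP$ therefore defines a tensor field
\[
(\tau^\bP_{\Om;r})_{\mu^r}(rf_1\mu^r,\dots,rf_n\mu^r):=\tau^\bP_\mu(f).
\]
For the partition with a single block this is the \emph{canonical tensor} $\tau^n_{\Om;r}$ of \cite{SAJL}. The other $\tau^\bP_{\Om;r}$ are the tensor products of canonical tensors, with their arguments permuted. A family is \emph{algebraically generated} by the canonical tensors if it is a linear combination of the $\tau^\bP_{\Om;r}$ whose coefficients are continuous functions of $\|\mu\|$, independent of $\Om$.

\section{Congruent families of tensor fields}\label{sec:cong}

A Markov kernel $K:\Om\to\Pp(\Om')$ acts on signed measures by $K_*\mu(A')=\int K(\om)(A')\,d\mu(\om)$. It is \emph{congruent} with respect to a measurable map $\kappa:\Om'\to\Om$ if $\kappa_*K(\om)=\delta_\om$ for all $\om$. With $\mu':=K_*\mu$, the pull-back $K_r^*$ of tensor fields is defined in \cite{SAJL} by the formal derivative
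\[
f\mu^r\longmapsto \frac{d\{K_*(f\mu)\}}{d\mu'}\,\mu'^{\,r}.
\]
A family $(\Theta_\Om)$ of $n$-tensor fields is \emph{congruent} if $K_r^*\Theta_{\Om'}=\Theta_\Om$ for every congruent kernel $K$.

\begin{lemma}\label{lem:formal}
If $K$ is congruent with respect to $\kappa$, then $\kappa_*\mu'=\mu$, and the formal derivative is $f\mu^r\mapsto(f\circ\kappa)\mu'^{\,r}$.
\end{lemma}

\begin{proof}
We have $K(\om)(\kappa^{-1}A)=1_A(\om)\in\{0,1\}$, and therefore
\[
K(\om)(A'\cap\kappa^{-1}A)=1_A(\om)\,K(\om)(A').
\]
Integrating against $\mu$ gives $\kappa_*\mu'=\mu$, and also $(f\circ\kappa)\mu'=K_*(f\mu)$ for $f=1_A$. Both sides of the last identity are linear in $f$ and have total variation at most $\|f\|_{L^1(\mu)}$, so it holds for all $f\in L^1(\mu)$.
\end{proof}

Given a family $(\Theta_\Om)$, we define an $n$-linear form on all of $L^q(\mu)$, for each $\mu\in\Nn(\Om)$, by
\begin{equation}\label{eq:T}
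T_\mu(f):=(\Theta_\Om)_{\mu^r}(r\hat f_1\mu^r,\dots,r\hat f_n\mu^r).
\end{equation}
Here $\hat f_j:=f_j$ in the case of $\Mm^r$, and $\hat f_j:=f_j-\int f_j\,d\mu$ in the case of $\Pp^r$. By Lemma \ref{lem:formal}, the equation $K_r^*\Theta_{\Om'}=\Theta_\Om$ is equivalent to
\begin{equation}\label{eq:cong}
T_{K_*\mu}(f\circ\kappa)=T_\mu(f)\qquad\text{for all $\mu$ and $f$.}
\end{equation}

\begin{proposition}\label{prop:CI}
Suppose that $K_r^*\Theta_\Om=\Theta_I$ for all congruent kernels $K:I\to\Pp(\Om)$ with $I$ finite. Then $T$ has the following two properties.
\begin{itemize}
\item[(C)] Inserting $n$ continuous fields into $T$ gives a continuous function on $\Nn(\Om)$.
\item[(I)] If $\kappa:\Om\to I$ is a measurable map to a finite set, and all its fibres have positive $\mu$-measure, then $T_\mu(g\circ\kappa)=T_{\kappa_*\mu}(g)$ for all $g\in(\R^I)^n$.
\end{itemize}
\end{proposition}

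\begin{proof}
For a continuous field $f_\mu$, the integral $\int f_\mu\,d\mu$ is continuous, so $\hat f_\mu\mu^r$ is a vector field. This gives (C). For (I), let $K(i)$ be the normalized restriction of $\mu$ to $\kappa^{-1}(i)$. This kernel is congruent with respect to $\kappa$, and $K_*\kappa_*\mu=\mu$. Now apply \eqref{eq:cong} at the measure $\kappa_*\mu$.
\end{proof}

By change of variables, every $\tau^\bP$ satisfies (I), and for admissible $\bP$ it satisfies \eqref{eq:cong}.

\section{Congruent families on finite sample spaces}\label{sec:finite}

In this section $T$ is any family of $n$-linear forms with properties (C) and (I). A measure on a finite set is \emph{positive} if every point has positive mass. The total mass $t$ ranges over $(0,\infty)$ in the case of $\Mm^r$ and equals $1$ in the case of $\Pp^r$.

\begin{theorem}\label{thm:finite}
There are unique functions $a_\bP$ of the total mass such that
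\begin{equation}\label{eq:finite}
T_\mu=\sum_{\bP\in\Part(n)}a_\bP(\|\mu\|)\,\tau^\bP_\mu
\end{equation}
for all finite sets $I$ and all positive $\mu\in\Nn(I)$. These functions are continuous.
\end{theorem}

Let $e_i$ denote the indicator function of the point $i$. For a partition $\bQ=\{B_1,\dots,B_k\}$ and a finite set $I\supset\{1,\dots,k\}$, let $e^\bQ$ be the $n$-tuple whose $j$-th entry is $e_i$ for $j\in B_i$. With $x_i:=\mu(\{i\})$, formula \eqref{eq:tauP} gives
\begin{equation}\label{eq:eval}
\tau^\bP_\mu(e^\bQ)=
\begin{cases}
x_1^{c_1}\cdots x_k^{c_k}&\text{if }\bP\le\bQ,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where $c_i\ge1$ is the number of blocks of $\bP$ contained in $B_i$. Let $u_N$ be the uniform measure of total mass $t$ on $\{1,\dots,N\}$.

\begin{lemma}\label{lem:basis}
For $N\ge n$, the forms $\tau^\bP_{u_N}$, $\bP\in\Part(n)$, are a basis of the space of $n$-linear forms on $\R^N$ that are invariant under permutations of the $N$ points.
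\end{lemma}

\begin{proof}
A permutation of the points carries any tuple $(e_{i_1},\dots,e_{i_n})$ to one of the $e^\bQ$. An invariant form is thus determined by its values on the $e^\bQ$, and the space has dimension at most $|\Part(n)|$. The $\tau^\bP_{u_N}$ belong to this space. They are linearly independent, because by \eqref{eq:eval} the matrix $(\tau^\bP_{u_N}(e^\bQ))$ is triangular with nonzero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Fix $t$, and let $N$ be a multiple of $n$. By (I), the form $T_{u_N}$ is permutation invariant, so Lemma \ref{lem:basis} gives unique numbers $a^N_\bP$ with
\[
T_{u_N}=\sum_\bP a^N_\bP\,\tau^\bP_{u_N}.
\]
Since $T$ and the $\tau^\bP$ satisfy (I), this identity holds with the same coefficients at every positive push-forward of $u_N$. One such push-forward is $u_n$. Hence $a^N_\bP=a^n_\bP=:a_\bP(t)$.

Every positive measure $\mu$ of mass $t$ with all $\mu(\{i\})/t$ rational is a push-forward of $u_N$ for some multiple $N$ of $n$. So \eqref{eq:finite} holds for these measures, and by (C) and density it holds for all positive measures of mass $t$.

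Finally, the $a_\bP(t)$ solve the linear system $T_{u_n}(e^\bQ)=\sum_\bP a_\bP(t)\,\tau^\bP_{u_n}(e^\bQ)$. Its matrix is invertible, and its matrix and left side are continuous in $t$. The $a_\bP$ are therefore unique and continuous.
\end{proof}

The regularity $r$ enters through continuity at the measures that are not positive.

\begin{proposition}\label{prop:blocks}
If $\bQ$ is not admissible, then $a_\bQ=0$.
\end{proposition}

\begin{proof}
Let $\bQ=\{B_1,\dots,B_k\}$ with $m:=|B_1|>q$, and fix $t$. On $I=\{0,1,\dots,k\}$, let $\mu_x$ be the measure of total mass $t$ that has masses $x_1,\dots,x_k$ at the points $1,\dots,k$. For positive $\mu_x$, formulas \eqref{eq:finite} and \eqref{eq:eval} give
\[
T_{\mu_x}(e^\bQ)=x_1\cdots x_k\,G(x_1,\dots,x_k),
\]
where $G$ is a polynomial with constant term $a_\bQ(t)$.

Put $g_\mu:=\mu(\{1\})^{-1/m}e_1$ if $\mu(\{1\})>0$, and $g_\mu:=0$ otherwise. This is a continuous field, because $g_\mu\mu^r=\mu(\{1\})^{r-1/m}\delta_1^r$ and $r>1/m$. Replace the $m$ entries $e_1$ of $e^\bQ$ by $g_{\mu_x}$. The value of $T_{\mu_x}$ on the new tuple is $x_2\cdots x_k\,G(x)$ for positive $\mu_x$, and it is $0$ for $x_1=0$. By (C), we get $G(0,x_2,\dots,x_k)=0$ for all small $x_2,\dots,x_k>0$. Hence $a_\bQ(t)=G(0)=0$.
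\end{proof}

\section{Congruent families on arbitrary sample spaces}\label{sec:arb}

We can now prove the classification in the form given in \cite[Theorem 5.1]{SAJL}.

\begin{theorem}\label{thm:classif}
For a family $(\Theta_\Om)$ of $n$-tensor fields on the spaces $\Mm^r(\Om)$, or on the spaces $\Pp^r(\Om)$, the following conditions are equivalent.
\begin{enumerate}
\item The family is congruent.
\item $K_r^*\Theta_\Om=\Theta_I$ for all congruent kernels $K:I\to\Pp(\Om)$ with $I$ finite.
\item In the case of $\Mm^r$, there are continuous functions $a_\bP:(0,\infty)\to\R$ such that, for all $\Om$,
\[
(\Theta_\Om)_{\mu^r}=\sum_{\bP\text{ admissible}}a_\bP(\|\mu\|)\,(\tau^\bP_{\Om;r})_{\mu^r}.
\]
In the case of $\Pp^r$, there are constants $c_\bP$ such that $\Theta_\Om=\sum_\bP c_\bP\,\tau^\bP_{\Om;r}$ for all $\Om$, the sum running over the admissible partitions without singleton blocks.
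\end{enumerate}
The coefficients in \textup{(3)} are uniquely determined.
\end{theorem}

Definition \ref{def:tensor} provides continuity only along vector fields, so we build the approximation by step functions into a single field.

\begin{lemma}\label{lem:step}
For $\mu\in\Nn(\Om)$ and $h\in L^q(\mu)$, there is a continuous field $(h_\nu)$ such that $h_\mu=h$ and $h_\nu$ is a step function for every $\nu\ne\mu$.
\end{lemma}

\begin{proof}
Choose step functions $s_0,s_1,\dots$ with $|s_k|\le k$ and $s_k\to h$ in $L^q(\mu)$. Interpolating linearly gives step functions $s_y$, $y\in[0,\infty)$, which satisfy $|s_y|\le y$ and depend continuously on $y$ in the supremum norm. For $\nu\ne\mu$, put $h_\nu:=s_y$ with $y:=\|\nu^r-\mu^r\|^{-1/2}$. This field is continuous away from $\mu$. As $\nu\to\mu$ we have $y\to\infty$, and
\[
\|h_\nu\nu^r-h\mu^r\|\le y\,\|\nu^r-\mu^r\|+\|s_y-h\|_{L^q(\mu)}=y^{-1}+\|s_y-h\|_{L^q(\mu)}\longrightarrow0 .\qedhere
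\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classif}]
Condition (3) implies (1), because congruent kernels preserve the total mass and the admissible $\tau^\bP$ satisfy \eqref{eq:cong}. Condition (2) is a special case of (1).

Assume (2). Define $T$ by \eqref{eq:T}, take the functions $a_\bP$ from Theorem \ref{thm:finite}, and set
\[
R_\mu:=T_\mu-\sum_{\bP\text{ admissible}}a_\bP(\|\mu\|)\,\tau^\bP_\mu .
\]
Then $R$ satisfies (C) and (I). By Theorem \ref{thm:finite} and Proposition \ref{prop:blocks}, it vanishes at all positive measures on finite sets. For any $\nu\in\Nn(\Om)$, finitely many step functions are $\nu$-almost everywhere constant on the cells of a common finite partition of $\Om$ into sets of positive measure. So by (I), every $R_\nu$ vanishes on step functions.

Now let $f_1,\dots,f_n\in L^q(\mu)$, and extend them to continuous fields by Lemma \ref{lem:step}. Inserting these fields into $R$ gives a continuous function on the convex set $\Nn(\Om)$ that vanishes away from $\mu$. Hence $R_\mu(f)=0$, provided that $\Nn(\Om)\ne\{\mu\}$. If $\Nn(\Om)=\{\mu\}$, then all Dirac measures on $\Om$ coincide, so the $f_j$ are constant and again $R_\mu(f)=0$.

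Thus $R=0$. In the case of $\Mm^r$ this is (3), and uniqueness is part of Theorem \ref{thm:finite}. In the case of $\Pp^r$, restrict to functions of mean zero. The terms with a singleton block vanish, and (3) follows with $c_\bP=a_\bP(1)$. Conversely, any representation as in (3) gives $T_\mu(f)=\sum c_\bP\,\tau^\bP_\mu(\hat f)$. Multiplying out shows that $\tau^\bP_\mu(\hat f)$ is $\tau^\bP_\mu(f)$ plus a linear combination of terms $\tau^\bQ_\mu(f)$ in which $\bQ$ has a singleton block. So $c_\bP=a_\bP(1)$, by the uniqueness in Theorem \ref{thm:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is the equivalence of (1) and (3). A $(1/r)$-integrable model is one for which $\pb^r:M\to\Ss^r(\Om)$ is continuously differentiable, and then $d\pb^r(v)=r\,(\partial_v\log\pb)\,\pb^r$ by \cite{AJLS2}. The pull-back of $\tau^m_{\Om;r}$ under $\pb^r$ is therefore \eqref{eq:model}, and pulling back (3) gives the second assertion.
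\end{proof}

Listing the partitions of two and of three elements recovers the classical characterizations.

\begin{corollary}[Chentsov, Campbell]
On $\Pp^{1/2}$, the congruent families of $2$-tensors are the constant multiples of the Fisher metric. On $\Pp^{1/3}$, the congruent families of $3$-tensors are the constant multiples of the Amari--Chentsov tensor. On $\Mm^{1/2}$, every congruent family of $2$-tensors has the form
\[
a(\|\mu\|)\,\tau^2_{\Om;1/2}+b(\|\mu\|)\,\tau^1_{\Om;1/2}\otimes\tau^1_{\Om;1/2}
\]
with continuous functions $a,b:(0,\infty)\to\R$.
\end{corollary}

\end{document}
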